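# Global Convergence for Langevin Diffusion in Matrix Sensing at the Sharp Signal-to-Noise Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Langevin diffusion for the distribution $p(X)\propto e^{-\beta\|\mathcal A(XX^T)-b\|^2}$ on $\mathbb R^{d\times k}$, where $b$ consists of noisy measurements of a rank-$k$ matrix $X^*X^{*T}$. Moitra and Risteski proved fast mixing from a warm start when $\beta$ is at least $d^3$ times a polynomial in the rank and the condition number, and $\mathcal A$ has restricted isometry constant $\delta=1/20$.

We prove fast mixing from every start, up to the sign of one column, for every $\delta<1/2$, as soon as $\beta\,\sigma_{\min}(X^*)^4\gtrsim d(1+\delta\sqrt k)$. This condition involves neither logarithms nor the condition number. Throughout this range we determine the relaxation times up to constants. We also show that the term $\delta d\sqrt k$ and the bound $1/2$ are necessary: beyond either one, mixing can be exponentially slow even modulo all rotations and reflections.

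## 1 Introduction

We consider sampling from a density $p(X)\propto e^{-\beta f(X)}$, given the gradients of a nonconvex function $f$ with a continuous group of symmetries. The standard algorithm follows the Langevin diffusion
$$dX_t=-\beta\nabla f(X_t)\,dt+\sqrt2\,dB_t,$$
or its discretization $\hat X_{i+1}=\hat X_i-h\beta\nabla f(\hat X_i)+\sqrt{2h}\,\xi_i$ with standard Gaussian $\xi_i$.

The basic examples are posteriors of low-rank matrices, where $f$ depends on $X$ only through $XX^T$. Moitra and Risteski [15] analyzed these near a manifold of minimizers and at very low temperature, and left the removal of the warm start for future work. Much more is known for the corresponding optimization problem, where local search needs no warm start and the exact requirement on the measurements has been identified [19]. This suggests the following.

**Question.** *Does Langevin diffusion sample these posteriors from an arbitrary start, under the assumptions that suffice for optimization, once the signal is a constant factor above the noise?*

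The answer is yes for matrix factorization and for sensing at bounded rank. For general sensing operators it is no, and the price is a factor $\sqrt k$.

## 2 Overview of Results

Let $X^*\in\mathbb R^{d\times k}$ have rank $k$, extreme singular values $\sigma_{\min},\sigma_{\max}$, and condition number $\kappa$. Put $M^*=X^*X^{*T}$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\rm op}$ for the operator norm, and $\|\cdot\|_*$ for the nuclear norm.

A linear map $\mathcal A:\mathrm{Sym}^d\to\mathbb R^L$ is *$\delta$-RIP* if
$$(1-\delta)\|E\|^2\le\|\mathcal AE\|^2\le(1+\delta)\|E\|^2\qquad\text{whenever }\operatorname{rank}E\le2k .$$
Matrix factorization is the case $\delta=0$. We set
$$b=\mathcal AM^*+n,\qquad f(X)=\|\mathcal A(XX^T)-b\|^2,\qquad p\propto e^{-\beta f},$$
where $n\sim N(0,\varsigma^2I)$ and $0\le\varsigma^2\le1/\beta$. This includes the model of [15], the exact flat-prior posterior ($\varsigma^2=1/(2\beta)$), and noiseless data.

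**Theorem 1 (Informal).** *If $\delta<1/2$ and $\beta\sigma_{\min}^4\gtrsim d(1+\delta\sqrt k)$, then $X_tX_t^T$ has relaxation time $\Theta(1/(\beta\sigma_{\min}^2))$. For $k\ge2$, the matrix $X_t$, up to the sign of one column, has relaxation time $\Theta(\sigma_{\max}^2/k)$. The discretized chain samples $p$ in polynomially many steps from any starting point.*

**Theorem 2 (Informal).** *The relaxation time of $X_tX_t^T$ can be exponentially large if $\delta\sqrt k$ is large and $\beta\sigma_{\min}^4\ll\delta d\sqrt k$. The same is true if $\delta>1/2$.*

The table compares Theorem 1 with the sensing case of the main theorem of [15], at $\sigma_{\min}=1$.

| | [15] | This paper |
|---|---|---|
| Lower bound on $\beta$ | $k^8\kappa^8(d\log L\log\frac1\epsilon)^3$ | $d(1+\delta\sqrt k)$ |
| RIP constant | $1/20$ | any $\delta<1/2$ |
| Start | near the minimizers | arbitrary |
| Additive error in continuous time | $\epsilon$ | none |
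| Target | the half of $p$ near the start | all of $p$, after one random sign |

The relaxation time is stated in [15] as $O(1/(k\sigma_{\min}^2))$, which agrees with ours when the singular values are of order one. In general a relaxation time scales as a squared length, and our matching bounds show that its order is $\sigma_{\max}^2/k$.

The term $d$ is the statistical scale: below it, a rank-one signal cannot be reliably detected [16]. When $\delta\sqrt k=O(1)$ we make no claim below that scale. We also do not improve the matrix completion case of [15]. Instead we show that the global spectral gap proved here fails for completion.

## 3 Prior work

**Low-temperature Poincaré inequalities.** The usual approach combines a local inequality with a Lyapunov function [3, 14]. Li and Erdogdu [13] apply it on products of spheres. Capel et al. [6] treat symmetries on compact manifolds whose quotient is a symmetric space, assuming isolated critical points and $\beta$ polynomially large in the dimension and smoothness parameters. Gong, He and Shen [11] treat connected manifolds of minimizers. Chen and Sridharan [7] derive a Poincaré inequality when gradient flow succeeds from every start, which fails here because $X=0$ is critical. Our condition allows $\beta$ to be far smaller than the dimension $dk$.

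**Spiked models and symmetry.** Gheissari, Grant and Yu [10] prove logarithmic mixing from symmetric starts for the rank-one spherical spiked Wigner model at large constant signal-to-noise ratio. Ge, Lee, Lu and Risteski [9] sample Bingham distributions, and hence rank-one spherical posteriors, by rejection. Both concern fully observed matrices. Bandeira, Chen and Rödder [4] study spectral gaps restricted to invariant functions, the notion we use, for spin systems.

**Optimization landscapes.** Sensing has no spurious local minima for small $\delta$; see [8]. The threshold $1/2$ is due to Zhang, Josz, Sojoudi and Lavaei [20] (necessity), Zhang, Sojoudi and Lavaei [21] (rank one), and Zhang [19] (all ranks). Our test directions are smooth versions of those in this literature, and inequality (7) below is a quantitative form of that landscape theorem.

## 4 Formal results and technical overview

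### 4.1 Statements

Let $J=\operatorname{diag}(-1,1,\dots,1)\in O(k)$ and $\mathcal E(g)=\int\|\nabla g\|^2dp$. Consider the inequality $\operatorname{Var}_p(g)\le C\,\mathcal E(g)$.

- $C_{\rm inv}$ is its best constant over functions with $g(XO)=g(X)$ for all $O\in O(k)$.
- $C_{\rm refl}$ is its best constant over functions with $g(XJ)=g(X)$.

The two coincide for $k=1$. Some invariance is needed because an orbit $XO(k)$ of full rank has two components.

**Theorem 3 (Main).** *For each $\eta\in(0,1/2]$ there is a constant $C_\eta$ with the following property. Let $\mathcal A$ be $\delta$-RIP with $\delta\le\frac12-\eta$, and suppose*
$$\beta\sigma_{\min}^4\ge C_\eta\,d\,(1+\delta\sqrt k).$$
*Then, with probability at least $1-e^{-d}$ over the noise:*

1. ***Poincaré constants.*** *Up to factors depending only on $\eta$,*
$$C_{\rm inv}\asymp\frac1{\beta\sigma_{\min}^2},\qquad\text{and, for }k\ge2,\qquad C_{\rm refl}\asymp\frac{\sigma_{\max}^2}{k}.$$
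2. ***Continuous process.*** *Let $X_0$ have any law $p_0$. Let $\bar p_t$ be the law of $X_tO$, with $O$ independent and uniform in $\{I,J\}$. Then*
$$\chi^2(\bar p_t,p)\le e^{-2t/C_{\rm refl}}\chi^2(p_0,p)\qquad(t\ge0).$$
*The same holds with $C_{\rm inv}$ if $O$ is uniform in $O(k)$, and hence for the law of $X_tX_t^T$.*
3. ***Discretized process.*** *For any starting point $X_0$ and $\epsilon>0$, there are a step size $h$ and an index $i\le\operatorname{poly}(d,\kappa,\beta\sigma_{\min}^4,\|X_0\|/\sigma_{\min},1/\epsilon)$ such that $\hat X_iO$, with $O$ uniform in $\{I,J\}$, is within $\epsilon$ of $p$ in total variation.*

**Theorem 4 (Obstructions).**

1. *There is an absolute $c>0$ with the following property. Fix $\delta<1/2$ and $k$ with $c\delta\sqrt k\ge1$, and fix $0<\alpha\le c\delta\sqrt k$. As $d\to\infty$, there are $\delta$-RIP instances with $\sigma_{\max}=1$ and $\beta\sigma_{\min}^4=\alpha d$ such that, for any $\varsigma^2\le1/\beta$, we have $C_{\rm inv}\ge e^{\Omega(d)}$ with probability $1-o(1)$. For $\alpha=c\delta\sqrt k$, their condition number is an absolute constant.*
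2. *For each $\delta\in(1/2,1)$ there is a $\delta$-RIP instance with $C_{\rm inv}\ge e^{\Omega(\beta)}$, with probability $1-o(1)$ as $\beta\to\infty$.*
3. *If $\mathcal A$ reveals a set of entries that omits a diagonal entry, then either $p$ cannot be normalized or $C_{\rm inv}=\infty$.*

### 4.2 The recipe

We construct an $O(k)$-invariant region $\mathcal D$ satisfying three conditions. Write $\bar g$ for the average of $g$ over orbits.

**Condition 1 (Escape from the complement).** For all $g$, $\int g^2dp\le2\int_{\mathcal D}g^2dp+C_{\rm esc}\mathcal E(g)$.

**Condition 2 (Poincaré inequality across orbits).** For $O(k)$-invariant $g$, $\min_a\int_{\mathcal D}(g-a)^2dp\le C_{\rm across}\mathcal E(g)$.

**Condition 3 (Poincaré inequality along orbits).** For $J$-invariant $g$, $\int_{\mathcal D}(g-\bar g)^2dp\le C_{\rm along}\mathcal E(g)$.

Apply Condition 1 to $g-a$. The functions $g-\bar g$ and $\bar g-a$ are orthogonal on $\mathcal D$, and $\mathcal E(\bar g)\le\mathcal E(g)$. Hence
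$$C_{\rm inv}\le C_{\rm esc}+2C_{\rm across},\qquad C_{\rm refl}\le C_{\rm esc}+2C_{\rm across}+2C_{\rm along}.\tag{1}$$

The split into Conditions 2 and 3 follows [15]. The main work is Condition 1. At $\sigma_{\min}=1$, a typical sample has excess loss of order $dk/\beta$. This can be much larger than the excess loss of a saddle point, so $\mathcal D$ cannot be a sublevel set of $f$.

We therefore compare $XX^T$ with a *moving reference point* that absorbs the thermal fluctuations. We then integrate by parts along descent directions and negative-curvature directions aimed at that point. The dimension $dk$, which would ordinarily appear as a divergence, cancels against the motion of the reference point.

## 5 Background and notation

In Sections 5–7 we rescale so that $\sigma_{\min}=1$, which replaces $\beta$ by $\beta\sigma_{\min}^4$. Constants $C$ depend only on $\eta$. Put
$$M=XX^T,\qquad L_X\xi=X\xi^T+\xi X^T,\qquad \mathcal K=\mathcal A^*\mathcal A=I+\mathcal H,$$
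$$\Xi=\mathcal A^*n,\qquad G=G(M)=\mathcal K(M-M^*)-\Xi .$$
Then
$$\langle\nabla f,Y\rangle=2\langle G,L_XY\rangle,\qquad\nabla^2f(Y,Y)=2\|\mathcal AL_XY\|^2+4\langle G,YY^T\rangle.\tag{2}$$

We use the following standard facts.

* **(F1)** If every combination of $E,E'$ has rank at most $2k$, polarization gives $|\langle\mathcal HE,E'\rangle|\le\delta\|E\|\|E'\|$. If each has rank at most $4k$, splitting into orthogonal pieces of rank at most $k$ gives the same bound with $4\delta$. In particular $\|\mathcal KE\|_{\rm op}\le3\|E\|$ for such $E$.
* **(F2)** For smooth $\varphi$, the derivative of $A\mapsto\varphi(A)$ multiplies entries, in an eigenbasis of $A$, by divided differences of $\varphi$. Its norm with respect to the Frobenius norm is therefore at most the Lipschitz constant of $\varphi$.
* **(F3)** Linear maps satisfy $|\operatorname{tr}(\mathcal L\mathcal L')|\le\|\mathcal L\|_{\rm op}\|\mathcal L'\|_*$. On matrices with at most $d$ rows and columns, multiplication by $E$ has nuclear norm at most $d\|E\|_*$ and Hilbert–Schmidt norm at most $\sqrt d\|E\|$.
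* **(F4)** Let $E$ be a centered symmetric Gaussian matrix with $\operatorname{Var}(u^TEu)\le2$ for unit $u$. By a net argument, $\|E\|_{\rm op}\le C_0\sqrt d$ with probability at least $1-e^{-10d}$, for an absolute $C_0\ge1$.
* **(F5)** A density $e^{-V}$ on a convex set with $\nabla^2V\succeq aI$ has Poincaré constant at most $1/a$ [5]. Haar measure on $SO(k)$, with the Frobenius metric, has Poincaré constant $O(1/k)$ [2].

For a vector field $Y$ define
$$\nabla^*Y=\beta\langle\nabla f,Y\rangle-\operatorname{div}Y,\qquad\mathcal B(Y)=\beta\nabla^2f(Y,Y)+\operatorname{tr}\big((DY)^2\big).$$
The next lemma is a form of the integrated Bochner identity; see [2, 12].

**Lemma 1.** *For smooth $Y$ and $g\in C_c^\infty$,*
$$\int g^2\,\nabla^*Y\,dp=2\int g\langle\nabla g,Y\rangle\,dp,$$
$$-\int g^2\,\mathcal B(Y)\,dp\le\int\Big(\langle\nabla g,Y\rangle^2+2g\langle\nabla g,DY[Y]\rangle\Big)dp .$$

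*Proof.* The first formula is integration by parts. For any field $U$, direct differentiation gives $\langle U,\nabla(\nabla^*U)\rangle=\mathcal B(U)+\nabla^*(DU[U])$. Thus, for compactly supported $U$,
$$\int\mathcal B(U)\,dp=\int(\nabla^*U)^2dp\ge0.\tag{3}$$
Take $U=gY$ and expand. ∎

Since $p$ has quartic exponential tails, cutoffs extend these formulas and the inequalities below to the functions and fields of polynomial growth to which we apply them.

## 6 Escape from the complement: proof of Condition 1

Let $K\ge1$ be a constant, to be fixed in Section 6.5, and put
$$\theta=4C_0\sqrt{d/\beta},\qquad\varepsilon=K\theta+K\delta\sqrt k\,\theta^2 .$$
The constants $C$ will not depend on $K$. By choosing $C_\eta$ last, we may assume that $\varepsilon$ is smaller than any required constant depending on $\eta$. Note that $d\le\beta\theta^2\le\beta\varepsilon$.

### 6.1 The moving reference point

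Choose coordinates in which $M^*=\Lambda\oplus0$, with $\Lambda\succeq I_k$. Let $T$ be the space of symmetric matrices whose $(2,2)$ block vanishes, and let $P_T$ be the orthogonal projection onto it. Elements of $T$ have rank at most $2k$.

For $w\in T$ with $\|w\|_{\rm op}\le1/2$, put $\Lambda_w=\Lambda+w_{11}$ and
$$\mathsf X(w)=\begin{pmatrix}\Lambda_w^{1/2}\\ w_{21}\Lambda_w^{-1/2}\end{pmatrix},\qquad\mathsf M(w)=\mathsf X(w)\mathsf X(w)^T=M^*+w+\mathsf S(w),$$
where $\mathsf S(w)=0\oplus w_{21}\Lambda_w^{-1}w_{21}^T$. By (F2), $\mathsf X$ and $\mathsf M$ are Lipschitz with absolute constants.

Give $T$ the inner product $(U,V)=\langle\mathcal AU,\mathcal AV\rangle$, and define the convex sets
$$\mathcal C_0=\{U\in T:\|U\|_{\rm op}\le\theta,\ \|\mathcal KU\|_{\rm op}\le\theta\},\qquad\mathcal C=\mathcal C_0+\{U\in T:\|U\|_{\rm op}\le K\theta^2\}.$$
Define $W_0\in T$ by $(W_0,U)=\langle\Xi,U\rangle$ for $U\in T$. It is $\varsigma$ times a standard Gaussian for $(\cdot,\cdot)$.

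For such a standard Gaussian $U$ and a unit vector $u$, the variables $u^TUu$ and $u^T(\mathcal KU)u=\langle\mathcal AU,\mathcal A(uu^T)\rangle$ have variance at most $2$. So does $\sqrt\beta\,u^T\Xi u$. By (F4), with probability at least $1-e^{-d}$,
$$\|\Xi\|_{\rm op}\le\theta,\qquad W_0\in\tfrac14\mathcal C_0 .$$
We assume this event throughout Sections 6 and 7.

Write $W\in\mathcal C$ as $W_1+W_2$ according to the definition of $\mathcal C$. Then $\|W\|_{\rm op}\le2\theta$ and $\|\mathsf S(W)\|_{\rm op}\le C\theta^2$. Set
$$G_1=\mathcal KW_1+W_2+\mathsf S(W)-\Xi,\qquad G_2=\mathcal H(W_2+\mathsf S(W)).$$
By (F1),
$$G(\mathsf M(W))=G_1+G_2,\qquad\|G_1\|_{\rm op}\le C\theta,\qquad|\langle G_2,E\rangle|\le C\varepsilon\|E\|\quad(\operatorname{rank}E\le4k).\tag{4}$$

**Lemma 2 (Smoothed projection).** *There is a smooth $\sqrt3$-Lipschitz map $W:T\to\mathcal C$ such that $Z(w)=w-W(w)$ satisfies*
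$$2\beta\langle G(\mathsf M(W)),Z\rangle-\operatorname{div}Z\ \ge\ \tfrac38K\beta\theta^2\|Z\|_*-C\beta\varepsilon(1+\|Z\|),$$
*where the divergence is taken on $T$.*

*Proof.* Let $\zeta$ be $\beta^{-1/2}$ times a standard Gaussian for $(\cdot,\cdot)$. Let $W_\zeta$ be the projection of $w+\zeta$ onto $\mathcal C$ in this inner product, and let $Z_\zeta=w+\zeta-W_\zeta$. Define $W=\mathbb EW_\zeta$. This map is smooth and is $1$-Lipschitz for $(\cdot,\cdot)$, and $Z=\mathbb EZ_\zeta$.

Let $h(V)=\max_{U\in\mathcal C}(U,V)$. By the projection property, Jensen's inequality and Gaussian integration by parts,
$$H:=\mathbb E(W_\zeta,Z_\zeta)=\mathbb Eh(Z_\zeta)\ge h(Z),\qquad\Delta:=\beta^{-1}\operatorname{div}Z=\mathbb E(\zeta,Z_\zeta).$$
Since $W_\zeta-W=\zeta-(Z_\zeta-Z)$, we have
$$H-(W,Z)=\mathbb E(W_\zeta-W,Z_\zeta-Z)\le\Delta .$$

By (F4), $\zeta\in\mathcal C/4$ except with probability $2e^{-10d}$. On the exceptional event, use $\|Z_\zeta\|\le\|Z\|+C\|\zeta\|+C\,\mathbb E\|\zeta\|$ and Cauchy–Schwarz. Since $\dim T\le d^2$, this gives $\Delta\le H/4+C\varepsilon(1+\|Z\|)$. Also $(W_0,Z)\le H/4$. Therefore
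$$2(W-W_0,Z)-\Delta\ \ge\ \tfrac32H-3\Delta\ \ge\ \tfrac34h(Z)-C\varepsilon(1+\|Z\|).$$

The matrix $U=\frac12P_T\operatorname{sign}(Z)$ has $\|U\|_{\rm op}\le1$. By (F1),
$$h(Z)\ge K\theta^2(U,Z)\ge K\theta^2\big(\tfrac12\|Z\|_*-\delta\sqrt{2k}\,\|Z\|\big).$$
Finally, $\mathsf S(W)\perp T$, so $\langle G(\mathsf M(W)),Z\rangle=(W-W_0,Z)+\langle\mathcal H\mathsf S(W),Z\rangle$. The last term has absolute value at most $C\varepsilon\|Z\|$. ∎

For an arbitrary $X\in\mathbb R^{d\times k}$, evaluate $W$ and $Z$ at $w=P_T(M-M^*)$, and define
$$X'=\mathsf X(W),\quad M'=\mathsf M(W),\quad G'=G(M'),\quad F=M-M',\quad\omega=(1+\|F\|^2)^{1/2}.$$
Then $P_TF=Z$ and $G=\mathcal KF+G'$. Also $\|M'-M^*\|_{\rm op}\le C\theta$, so the $k$-th largest eigenvalue $\lambda_k(M')$ lies in $[\frac12,2]$.

### 6.2 The test directions

Let $s=\lambda_k(M)$ and $s_0=1/100$. Fix a smooth $\phi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,s_0/2]$ and $0$ on $[s_0,\infty)$. Put
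$$R=\phi(M),\qquad Q=RX',\qquad N=QQ^T=RM'R .$$
When $s\ge s_0$, the matrix $R$ is the projection onto $\ker M$. We will also use $X'=M'\Theta$, where $\Theta=\binom{\Lambda_W^{-1/2}}{0}$ has $\|\Theta\|_{\rm op}\le\sqrt2$.

**Lemma 3 (Sizes).** *We have:*

* *(a) $1+s\le4\omega$, $\ \|RM\|\le4s_0\|F\|$, and $\|RM\|_*\le\|F\|^2$;*
* *(b) $\operatorname{tr}N\le3\|F\|^2$ and $(1+s)\operatorname{tr}N\le4\|F\|^2$;*
* *(c) $\|F-Z\|_*\le C(\theta\|Z\|_*+\|F\|^2)$ and $\|F\|_*+\|Q\|_*\le C(\|Z\|_*+\|F\|^2)$.*

*Proof.* Weyl's inequality gives $s\le2+\|F\|$. If $j$ of the top $k$ eigenvalues of $M$ are below $s_0$, the Hoffman–Wielandt inequality gives $j\le16\|F\|^2$. The matrix $RM$ has at most $j$ nonzero eigenvalues, each at most $s_0$. This proves (a).

The identity $Q=(RM-RF)\Theta$ gives $\operatorname{tr}N\le3\|F\|^2$. If $s\ge s_0$, Lemma 7 in the appendix gives $s\operatorname{tr}N\le\|F\|^2$. If $s<s_0$, this bound follows from the previous one. This proves (b).

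For (c), let $A=W_{21}\Lambda_W^{-1}$ and $V=\binom{-A^T}{I}$. Then $\|A\|_{\rm op}\le C\theta$, and the columns of $V$ span $\ker M'$. Hence $V^TFV=V^TMV\succeq0$. By Lemma 7 with $M$ and $M'$ exchanged, its trace is at most $C\|F\|^2$. On the other hand,
$$V^TFV=F_{22}-AZ_{12}-Z_{21}A^T+AZ_{11}A^T .$$
Since $F-Z=0\oplus F_{22}$, the first bound follows. The second follows from the first, (a), and the identity for $Q$. ∎

To avoid dependence on $\kappa$, we measure tangent vectors in the norm
$$|\xi|_X=\|\xi S^{1/2}\|,\qquad S=I+X^TX,$$
which is familiar from preconditioned gradient descent [17, 18]. It satisfies $\|L_X\xi\|\le2|\xi|_X$. *Unless stated otherwise, norms of derivatives in $X$ use $|\cdot|_X$ on the domain.*

Next we need a smooth substitute for the least right singular vector of $X$. We use resolvent weights, as in [1].

**Lemma 4 (Smooth least singular direction).** *There is a smooth $k\times k$ matrix function $P(X)$ with $\|P\|=1$ and*
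$$\|S^{1/2}P\|^2\le(1+\tfrac\eta{12})(1+s),\qquad\|S^{1/2}DP\|_{\rm HS}^2\le\frac{Ck}{1+s}.$$

*Proof.* Put $a=\eta/(12\sqrt k)$ and $P=az(S-zI)^{-1}$, where $z\in(0,1+s)$ is the unique number making $\|P\|=1$. By the implicit function theorem, $z$ is smooth in $X$. Since $SP=z(P+aI)$,
$$1+s\le\|S^{1/2}P\|^2\le\|SP\|\le(1+\tfrac\eta{12})z .$$
This gives the first bound, and also $z\ge(1+s)/2$.

Differentiating in a direction $\xi$ and using $\langle P,\dot P\rangle=0$, we get
$$\dot P=-\frac1{az}P\Big(\dot S-\frac{\dot z}zS\Big)P,\qquad\frac{\dot z}z=\frac{\operatorname{tr}(P^3\dot S)}{\operatorname{tr}(P^3S)},\qquad\dot S=X^T\xi+\xi^TX .$$
To compute the Hilbert–Schmidt norm, take $\xi S^{1/2}$ standard Gaussian. The matrices $S$, $P$ and $X^TX$ commute, so
$$\mathbb E\|S^{1/2}P\dot SP\|^2\le2\|SP\|^2\|S^{-1/2}P\|^2+2\|XP\|^2\le Cz .$$
Moreover,
$$\mathbb E(\dot z/z)^2\le\frac{4\operatorname{tr}P^6}{(z\operatorname{tr}P^3)^2}\le\frac4{z^2},\qquad\|S^{3/2}P^2\|^2\le\|SP\|^2\|S^{1/2}P\|^2\le Cz^3 .$$
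Thus $\mathbb E\|S^{1/2}\dot P\|^2\le C/(a^2z)$. ∎

Let $\psi(x)=(1-\phi(x))/x$ and $X^\dagger=\psi(M)X$, so that $X^\dagger X^T=I-R$. For symmetric $E$ define $\mathcal JE=\frac12(I+R)EX^\dagger$ and $\mathcal RE=RER$. Then
$$L_X\mathcal J=I-\mathcal R,\qquad\|X^\dagger S^{1/2}\|_{\rm op}\le C.\tag{5}$$
Let $q_i$ and $v_j$ be the columns of $Q$ and $P$. Our test directions are the smooth fields
$$Y_0=\mathcal JF,\qquad Y_{ij}=q_iv_j^T\quad(1\le i,j\le k).$$

### 6.3 The gain from the loss function

**Lemma 5.** *At every $X$,*
$$\langle\nabla f,Y_0\rangle-\frac18\sum_{i,j}\nabla^2f(Y_{ij},Y_{ij})\ \ge\ \frac\eta4\|F\|^2+2\langle G',Z\rangle-C\theta^2\|Z\|_*-C\varepsilon\omega^2 .$$

*Proof.* Put $\tilde s=s+s_0\mathbf 1_{s<s_0}$ and $B=F-RFR-N/4$. We have $\sum Y_{ij}Y_{ij}^T=N$. The columns of $Q$ lie in the range of $R$, so $\|X^TQ\|^2\le(\tilde s-s)\operatorname{tr}N$. By Lemmas 3(b) and 4,
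$$\sum_{i,j}\|L_XY_{ij}\|^2=2\|XP\|^2\operatorname{tr}N+2\|Q^TXP\|^2\le2\tilde s\operatorname{tr}N+\tfrac23\eta\|F\|^2 .$$
Each $L_XY_{ij}$ has rank at most two. By (2) and (5), the left side of the lemma is therefore at least
$$2\langle\mathcal KF,B\rangle+2\langle G',B\rangle-\tfrac34\tilde s\operatorname{tr}N-\tfrac\eta4\|F\|^2.\tag{6}$$

We claim that
$$\langle F,B\rangle-\tfrac18\|F\|^2-\tfrac12\|B\|^2\ \ge\ \tfrac38\tilde s\operatorname{tr}N.\tag{7}$$

Suppose first that $s\ge s_0$. Then $RFR=-N$. Hence $F=F_0-N$ and $B=F_0-N/4$, where $F_0=F-RFR$ is orthogonal to $N$. The left side of (7) equals $\frac38(\|F\|^2-\frac34\|N\|^2)$, and Lemma 7 applies.

Suppose next that $s<s_0$. Then $B=B_0-RMR/4$, with $B_0=(I-\frac34\mathcal R)F$. The self-adjoint map $I-\frac34\mathcal R$ has spectrum in $[\frac14,1]$, and on this interval $x-\frac18-\frac12x^2\ge\frac3{32}$. Since $\|B-B_0\|\le s_0\|F\|$, the left side of (7) is at least $(\frac3{32}-3s_0)\|F\|^2$. The right side is at most $\frac94s_0\|F\|^2$, which is no larger. This proves (7).

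Both $F$ and $B$ are supported on the span of the columns of $X$ and $X'$, which has dimension at most $2k$. By (F1) and (7),
$$\langle\mathcal KF,B\rangle\ge\langle F,B\rangle-\delta\big(\tfrac14\|F\|^2+\|B\|^2\big)\ge\tfrac38\tilde s\operatorname{tr}N+\tfrac\eta4\|F\|^2 .$$

Finally, $B-Z=(F-Z)-RMR+\frac34N$. By Lemma 3, its nuclear norm is at most $C(\theta\|Z\|_*+\|F\|^2)$. Its rank is at most $4k$ and its Frobenius norm is at most $C\|F\|$. So (4) gives
$$|\langle G',B-Z\rangle|\le C\theta^2\|Z\|_*+C\varepsilon\omega^2 .$$
Substitute the last two displays into (6). ∎

### 6.4 The cost of varying the directions

**Lemma 6.** *At every $X$,*
$$\operatorname{div}Y_0+\frac18\sum_{i,j}\operatorname{tr}\big((DY_{ij})^2\big)\le\operatorname{div}Z+Cd\,(\|Z\|_*+\omega^2),$$
$$|Y_0|_X^2+\sum_{i,j}|Y_{ij}|_X^2\le C\omega^2,\qquad\sum_{i,j}\big|DY_{ij}[Y_{ij}]\big|_X\le C\sqrt k\,\omega^2 .$$

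*Proof.* The bound on the sizes of the fields follows from (5) and Lemmas 3(b) and 4.

By (F2), $\|DR\|_{\rm op}\le C/(1+s)$. Indeed, when $s\ge s_0$, all divided differences of $\phi$ on the spectrum of $M$ are at most $1/s$ in absolute value. Also $\|DX^\dagger[\xi]\|\le C\|\xi\|$, by (F2) applied to the function $x\psi(x^2)$ and the matrix $\left(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\right)$.

*The divergence.* Let $\mathcal M$ be the derivative of the map $M\mapsto M'$ on $\mathrm{Sym}^d$. Then
$$DY_0[\xi]=\tfrac12DR[\xi]\,FX^\dagger+\tfrac12(I+R)F\,DX^\dagger[\xi]+\mathcal J(I-\mathcal M)L_X\xi .$$
By (F3), the first two terms have trace at most $Cd\|F\|_*$. Here we use the norm $|\cdot|_X$ for the first term and the Euclidean norm for the second. By (5), the third term has trace
$$\operatorname{tr}(I-\mathcal R)-\operatorname{tr}\mathcal M+\operatorname{tr}(\mathcal R\mathcal M).$$
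We treat these three traces in turn.

- The matrix $R\succeq0$ has at least $d-k$ eigenvalues equal to one. Hence $\operatorname{tr}(I-\mathcal R)\le\binom{d+1}2-\binom{d-k+1}2=\dim T$.
- We have $\mathcal M=D\mathsf M\circ DW\circ P_T$ and $P_T\circ D\mathsf M=I_T$. Hence $\operatorname{tr}\mathcal M=\dim T-\operatorname{div}Z$.
- We have $\mathcal R\mathcal ME=R\dot X'Q^T+Q\dot X'^TR$, where $\dot X'$ is linear in $E$ and $\|\dot X'\|\le C\|E\|$. By (F3), $|\operatorname{tr}(\mathcal R\mathcal M)|\le Cd\|Q\|_*$.

The terms $\dim T$ cancel. By Lemma 3(c), $\operatorname{div}Y_0\le\operatorname{div}Z+Cd(\|Z\|_*+\omega^2)$.

*The derivative of $Q$.* Using $X'=(M-F)\Theta$, write $DQ=\mathcal L'+\mathcal L''$, where
$$\mathcal L'\xi=R\,DX'[\xi]+\big(D(RM)[\xi]-R\,L_X\xi\big)\Theta,\qquad\mathcal L''\xi=-DR[\xi]\,F\Theta .$$
By (F2), (F3) and Lemma 3(a),
$$\|\mathcal L'\|_{\rm op}\le C,\qquad\|\mathcal L''\|_{\rm HS}\le\frac{C\sqrt d\,\|F\|}{1+s},\qquad\|DQ\|_{\rm op}\le\frac{C\omega}{1+s}.$$

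*The fields $Y_{ij}$.* Put $\alpha_j=\|S^{1/2}v_j\|$ and $\gamma_j=\|S^{1/2}Dv_j\|_{\rm HS}$. By Lemma 4,
$$\sum\alpha_j^2\le2(1+s),\qquad\sum\gamma_j^2\le Ck,\qquad\sum\alpha_j\gamma_j\le C\sqrt k .$$
Write $DY_{ij}=\mathcal U_{ij}+\mathcal V_{ij}$, with $\mathcal U_{ij}\xi=Dq_i[\xi]v_j^T$ and $\mathcal V_{ij}\xi=q_iDv_j[\xi]^T$. For these maps we use $|\cdot|_X$ on both domain and range. First,
$$\sum_{i,j}\big|DY_{ij}[Y_{ij}]\big|_X\le\sum_{i,j}\Big(\|DQ\|_{\rm op}\|q_i\|\alpha_j^2+\|q_i\|^2\alpha_j\gamma_j\Big)\le C\sqrt k\,\omega^2 .$$

The trace of $\mathcal U_{ij}^2$ equals that of the square of the map $x\mapsto Dq_i[xv_j^T]$ on $\mathbb R^d$. Hence
$$\sum_{i,j}\operatorname{tr}\mathcal U_{ij}^2\le\sum_j\sum_{l=1}^d\|DQ[e_lv_j^T]\|^2\le d\,\|DQ\|_{\rm op}^2\sum_j\alpha_j^2\le Cd\,\omega^2 .$$
Next, $\|\mathcal V_{ij}\|_{\rm HS}=\|q_i\|\gamma_j$, so $\sum\operatorname{tr}\mathcal V_{ij}^2\le\sum\|\mathcal V_{ij}\|_{\rm HS}^2\le Ck\omega^2$.

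For the cross term, split $\mathcal U_{ij}=\mathcal U_{ij}'+\mathcal U_{ij}''$ according to $\mathcal L'+\mathcal L''$. We have $\sum\|\mathcal U''_{ij}\|_{\rm HS}^2\le Cd\omega^2$, so Cauchy–Schwarz gives $\sum|\operatorname{tr}(\mathcal U''_{ij}\mathcal V_{ij})|\le Cd\omega^2$. Since $\mathcal V_{ij}$ has rank at most $k$, (F3) gives
$$\sum_{i,j}|\operatorname{tr}(\mathcal U'_{ij}\mathcal V_{ij})|\le C\sqrt k\sum_{i,j}\alpha_j\gamma_j\|q_i\|\le Ck\sum_i\|q_i\| .$$
The sum $\sum\operatorname{tr}((DY_{ij})^2)$ is unchanged if $Q$ is multiplied on the right by a constant orthogonal matrix. At the given point we may therefore assume that $Q$ has orthogonal columns, so that $\sum\|q_i\|=\|Q\|_*$. Lemma 3(c) completes the proof. ∎

### 6.5 Establishing Condition 1

Add Lemmas 2, 5 and 6. Since $d\le\beta\theta^2$, we can fix $K=K(\eta)$ so that the total coefficient of $\|Z\|_*$ is nonnegative. We obtain the pointwise bound
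$$\nabla^*Y_0-\frac18\sum_{i,j}\mathcal B(Y_{ij})\ \ge\ \frac\eta4\beta\|F\|^2-C\beta\varepsilon\omega^2 .$$

Let $\Gamma(g)=\|(\nabla g)S^{-1/2}\|^2\le\|\nabla g\|^2$. This is the squared norm dual to $|\cdot|_X$. By Lemmas 1 and 6, the integral of the left side against $g^2dp$ is at most $C\int\omega^2(\Gamma(g)+kg^2)\,dp$. Since $k\le\beta\varepsilon$,
$$\int g^2\|F\|^2dp\le C\int\omega^2\big(\beta^{-1}\Gamma(g)+\varepsilon g^2\big)dp.\tag{8}$$
The matrix $F$ is a Lipschitz function of $M$, so $\Gamma(\omega)\le C$. Replacing $g$ by $g/\omega$ in (8) gives
$$\int g^2\frac{\|F\|^2}{1+\|F\|^2}\,dp\le\frac C\beta\,\mathcal E(g)+C\varepsilon\int g^2dp .$$

Let $r=r(\eta)>0$ be the small constant chosen in Section 7.1, and define
$$\mathcal D=\{X:\operatorname{dist}(P_T(M-M^*),\mathcal C)\le r\},$$
with distance in the Frobenius norm. Outside $\mathcal D$ we have $\|F\|\ge\|Z\|>r$. When $\varepsilon$ is small compared with $r^2$, it follows that $\int_{\mathcal D^c}g^2dp\le\frac C\beta\mathcal E(g)+\frac12\int g^2dp$. This is Condition 1 with $C_{\rm esc}=C/\beta$.

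## 7 Matrix objectives: proof of Theorem 3

### 7.1 Poincaré constant across orbits

For $X\in\mathcal D$ we have $\|w\|_{\rm op}\le2\theta+r\le1/2$. Since $M$ has rank at most $k$, it equals $\mathsf M(w)$. So $w$ identifies the orbit of $X$, and it ranges over a convex set.

Write $X=\binom{X_1}{X_2}$, so that $\Lambda_w=X_1X_1^T$ and $w_{21}=X_2X_1^T$. The change from $X_2$ to $w_{21}$ contributes $(\det\Lambda_w)^{-(d-k)/2}$ to the density. The Wishart change from $X_1$ to $\Lambda_w$ contributes $(\det\Lambda_w)^{-1/2}$. Thus $w$ has density proportional to $e^{-V}$, where
$$V(w)=\beta f(\mathsf X(w))+\tfrac{d-k+1}2\log\det\Lambda_w .$$
The second derivative of $f\circ\mathsf X$ in a direction $U\in T$ is
$$2\|\mathcal A\,D\mathsf M[U]\|^2+4\big\langle G,\ 0\oplus E\Lambda_w^{-1}E^T\big\rangle,\qquad E=U_{21}-w_{21}\Lambda_w^{-1}U_{11}.$$
The first term is at least $\|U\|^2$, because $D\mathsf M[U]$ has rank at most $2k$ and projects onto $U$. By (4), (F1) and the Lipschitz bound on $\mathsf M$, we have $\|G\|_{\rm op}\le C(\varepsilon+r)$. Hence, for small $r$ and $\varepsilon$,
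$$\nabla^2V\succeq\big(\beta-C\beta(\varepsilon+r)-2d\big)I\succeq\tfrac\beta2I .$$
For invariant $g$, the norm $\|\nabla g\|$ is constant on orbits, so $\|\nabla_w(g\circ\mathsf X)\|\le C\|\nabla g(X)\|$. Now (F5) gives Condition 2 with $C_{\rm across}=C/\beta$.

### 7.2 Poincaré constant along orbits

For $J$-invariant $g$, the averages over $O(k)$ and $SO(k)$ agree. The gradient of $O\mapsto g(XO)$ has norm at most $\|X\|_{\rm op}\|\nabla g(XO)\|$, and $\|X\|_{\rm op}\le C\sigma_{\max}$ on $\mathcal D$. Apply (F5) on each orbit and integrate. This gives Condition 3 with $C_{\rm along}=C\sigma_{\max}^2/k$.

Since $1/\beta\le\sigma_{\max}^2/k$, inequality (1) yields both upper bounds in part 1.

### 7.3 Matching lower bounds

Taking $g=1$ in (8) gives $\mathbb E_p\|F\|^2\le C\varepsilon$. Hence $\mathbb E_p\|M-M^*\|_{\rm op}\le1/2$.

Let $u$ be a unit eigenvector of $M^*$ with eigenvalue $1$. Put $g=u^TMu$ and $Y=uu^TX$. Then $\mathbb E_pg\ge1/2$, $\|\nabla g\|^2=4g$, and $\langle\nabla g,Y\rangle=2g$. Both $\|Mu\|$ and $\|G\|_{\rm op}$ are at most $C\omega$, so (2) gives $\mathcal B(Y)\le C\beta\omega^2$. By (3),
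$$(2\,\mathbb E_pg)^2=\Big(\int(g-\mathbb E_pg)\,\nabla^*Y\,dp\Big)^2\le C\beta\operatorname{Var}_p(g).$$
Therefore $C_{\rm inv}\ge1/(C\beta)$.

For $k\ge2$, let $u$ be a top unit eigenvector of $M^*$ and take $g=u^TXe_2$. This function is $J$-invariant and has $\|\nabla g\|=1$. By rotation invariance, its variance is $\mathbb E_p[u^TMu]/k\ge\sigma_{\max}^2/(2k)$. This completes part 1.

### 7.4 Convergence and discretization

The Langevin semigroup is self-adjoint in $L^2(p)$ and commutes with the action of $O(k)$. So $\bar p_t$ is the evolution of the symmetrized initial law, and symmetrizing does not increase $\chi^2$. Part 2 follows from the spectral gap on the invariant subspace.

For part 3, let poly denote a polynomial in the listed parameters. By (2) and RIP,
$$\langle\nabla f,X\rangle\ge-\operatorname{poly},\qquad f-\|n\|^2\ge\|X\|^2-\operatorname{poly}.$$
On any ball of polynomial radius, $f-\|n\|^2$ and its first two derivatives are polynomially bounded. By Itô's formula for $\|X_t\|^2$ and the maximal inequality, over any polynomial time the diffusion stays in such a ball with probability $1-\epsilon$.

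By Girsanov's theorem, the law at a time $t_0=1/\operatorname{poly}$ is then within $O(\epsilon)$ of $N(X_0,2t_0I)$ conditioned on such a ball. The density of this conditioned law with respect to $p$ is at most $e^{\operatorname{poly}}$. By part 2, the symmetrized law is within $O(\epsilon)$ of $p$ at some time $t=\operatorname{poly}$.

Now choose a ball that contains the path up to time $t$ with probability $1-\epsilon$. Compose the drift with the projection onto this ball. The new drift is bounded and Lipschitz, with polynomial constants. Girsanov's theorem bounds the relative entropy between the path laws of its interpolated Euler scheme and its diffusion by $\operatorname{poly}\cdot h$.

For $h=1/\operatorname{poly}$, Pinsker's inequality makes these path laws $\epsilon$-close. Both paths then stay in the ball with probability $1-O(\epsilon)$, and on that event they coincide with the unmodified processes. Rescaling $\epsilon$ proves part 3. ∎

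## 8 Obstructions: proof of Theorem 4

### 8.1 The term $\delta d\sqrt k$

The construction uses one measurement that adds up the thermal fluctuations of all $k$ columns. The excess in this measurement draws one column into a plane containing no signal. A second measurement creates two wells in that plane.

Decompose $\mathbb R^d=E_1\oplus\mathbb Rz\oplus E_2\oplus E_3$ orthogonally, with $\|z\|=1$, $\dim E_1=k-1$, and an orthonormal basis $u_1,u_2$ of $E_2$. Let $P_i$ be the projection onto $E_i$. We will choose absolute constants $0<\nu\le a_0\le1$, first $a_0$ and then a sufficiently small $\nu$. Put
$$c=\frac{\nu^3}{a_0},\qquad\gamma=\nu\delta,\qquad\tau=\frac d\beta=\frac{a_0}{\gamma\sqrt k},\qquad M^*=P_1+\sqrt{\alpha\tau}\,zz^T,$$
$$\mathcal AE=\Big(E,\ \sqrt\gamma\,\langle k^{-1/2}P_3-P_2,E\rangle,\ \sqrt\gamma\,u_1^TEu_2\Big).$$
The RIP constant is at most $9\gamma\le\delta$, and $\beta\sigma_{\min}^4=\alpha d$. The hypotheses give
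$$\max(\tau,\alpha\tau,k^{-1/2})\le\nu^2,\qquad k\tau\ge1 .$$
For $\alpha=c\delta\sqrt k$ we have $\kappa=\nu^{-1/2}$.

By (F4) we may assume $\|\Xi\|_{\rm op}\le C\sqrt\tau$ in Steps 1 and 2. In those steps, $C$ and $O(\cdot)$ denote absolute constants. We call an event *typical* if its complement has $p$-measure $e^{-\Omega(d)}$.

**Step 1: the size of the fluctuations.** Write $X_3=P_3X$, $X_\circ=X-X_3$, $x=\|X_3\|^2/(k\tau)$, $E=M-M^*$, and $\bar f=f-\|n\|^2$. Since $|\langle\Xi,E\rangle|\le C\sqrt{k\tau}\|E\|$,
$$\tfrac12\|E\|^2-Ck\tau\le\bar f\le2\|E\|^2+Ck\tau .$$
Lemma 7, applied to $P_1+zz^T$ and $M$, gives $\|X_3\|^2\le2\|E\|^2+2$. Hence $\beta\bar f\ge\frac\beta4\|E\|^2+dk(x/8-C)$.

Conversely, $\beta\bar f\le Cdk$ when $x\le1$, $\|X_3\|_{\rm op}\le2$, and $X_\circ$ lies in a small neighborhood of $X^*$ that does not depend on $d$. For large $d$, the operator norm constraint retains at least half the volume of the ball $\{x\le1\}$. This bounds the normalizing constant from below.

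The dimension of $X_\circ$ is fixed, and $\|E\|\ge\|X_\circ X_\circ^T-M^*\|$. So for large $d$ and any interval $I$,
$$\int_{x\in I}e^{\beta\|E\|^2/8}dp\le e^{Cdk}\int_Ie^{-dkx/8}\,d\big(x^{(d-k-2)k/2}\big).$$
It follows that typically $x\in[x_-,x_+]$ and $\|X\|\le\rho$. Here $0<x_-<1<x_+$ are absolute constants, and $\rho$ does not depend on $d$. Choose $a_0=1/(10x_+)$. Then typically
$$\mu:=\gamma\|X_3\|^2/\sqrt k=a_0x\in[\mu_-,1/10],\qquad\mu_-=a_0x_- .$$

**Step 2: exactly one direction of $E_2$ is occupied.** Consider the maps $(X_\circ,X_3)\mapsto(X_\circ+U,X_3A)$, with $(U,A)$ in a fixed small neighborhood of $(0,I)$. Put
$$\Psi_X(U,A)=f(X_\circ+U+X_3A)-f(X)-\tfrac{d-k-2}\beta\log\det A .$$
A change of variables gives $\int e^{-\beta\Psi_X(U,A)}dp=1$. So $p\{\Psi_X(U,A)\le-t\}\le e^{-\beta t}$.

The parameter space has fixed dimension. For $\|X\|\le\rho$, the first three derivatives of $\Psi_X$ are bounded independently of $d$. A union bound over a finite net shows that, for each fixed $t>0$, typically $\Psi_X\ge-2t$ on the whole neighborhood.

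Since $\Psi_X(0,I)=0$, Taylor's theorem shows that the first- and second-order conditions for a minimum typically hold at $(0,I)$ up to any prescribed fixed error. Using $\nabla f=4GX$ and $\tau\le\nu^2$, we obtain, in operator norm,
$$(I-P_3)GX=O(\nu),\qquad X^TGX=O(\nu),\qquad\nabla^2f(uv^T,uv^T)\ge-\nu\tag{9}$$
for all unit $u\perp E_3$ and unit $v$.

Let $D=P_1+\mu P_2$. From the definition of $\mathcal A$,
$$G=M-D+O\big(\nu(1+\|M\|_{\rm op})\big).$$
The middle equation of (9) first gives $\|M\|_{\rm op}\le2$, and then $(X^TX)^2=X^TDX+O(\nu)$. Test this on a unit vector $v$ with $P_1Xv=0$. Writing $s=\lambda_k(M)$, and $m_1\ge m_2$ for the eigenvalues of the compression of $M$ to $E_2$, we get
$$s\le\mu+O(\sqrt\nu),\qquad s^2\le\mu m_1+O(\nu).$$
The last inequality of (9), with $v$ a least right singular vector of $X$, gives
$$u^T(D-M)u\le3s+O(\nu)\qquad(u\perp E_3,\ \|u\|=1).\tag{10}$$
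In particular, the compression of $M$ to $E_1$ is at least $\frac12I$.

The first equation of (9) gives $P_1M^2P_2=P_1MP_2+O(\nu)$ and $P_2M^2P_1=\mu P_2MP_1+O(\nu)$. Hence $P_1MP_2=O(\nu)$. The compression of $M$ to the $(k+1)$-dimensional space $E_1\oplus E_2$ is singular, so $m_2=O(\nu)$.

Now (10) gives $\mu\le3s+O(\nu)$, and therefore $m_1\ge\mu/9-O(\nu)$. For small $\nu$, typically $m_1-m_2\ge c_0:=\mu_-/10$.

**Step 3: the bottleneck.** Put $\ell=u_1^TMu_1-u_2^TMu_2$ and $y=u_1^TMu_2$, so that $\ell^2+4y^2=(m_1-m_2)^2$. Inside the ball $\|X\|\le\rho$, define
$$A_\pm=\{\pm\ell>c_0/2\},\qquad A_0=\{|\ell|\le c_0/2,\ \ell^2+4y^2\ge c_0^2\}.$$
Their union is typical.

For a fixed subset $A$ of the ball with positive volume, let $\Phi(A)=\log\int_Ae^{-\beta\bar f}$. This is an $O(\sqrt d)$-Lipschitz function of the standardized noise, with a constant that may depend on $k$ and $\delta$. By Gaussian concentration, $\Phi(A)=\mathbb E\Phi(A)+o(d)$ with probability $1-o(1)$.

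The last measurement contributes $\gamma y^2-2\sqrt\gamma\,n_Ly$ to $\bar f$. The rest of $\bar f$ is invariant in law under orthogonal maps of $E_2$. Rotating $E_2$ by $45^\circ$ maps $A_0$ to a set $A_0'$ and lowers $y^2$ by at least $c_0^2/8$. Therefore
$$\mathbb E\Phi(A_0)\le\mathbb E\Phi(A_0')-\beta\gamma c_0^2/8+O(\sqrt d).$$
Exchanging $u_1$ and $u_2$ gives $\mathbb E\Phi(A_+)=\mathbb E\Phi(A_-)$.

So with probability $1-o(1)$ over the noise, $A_+\cup A_-$ is typical and $p(A_\pm)\ge e^{-o(d)}$. Let $g$ be $\|X^Tu_1\|-\|X^Tu_2\|$ truncated to $[-c_0/(4\rho),c_0/(4\rho)]$. It is invariant and Lipschitz, and it takes opposite constant values on $A_+$ and $A_-$. Thus $\operatorname{Var}_p(g)\ge e^{-o(d)}$, while $\mathcal E(g)\le e^{-\Omega(d)}$. This proves part 1.

### 8.2 RIP constants above one half

We use a variant of the example in [20]. Take $d=2$, $k=1$, $M^*=2e_2e_2^T$, and the $\delta$-RIP operator with
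$$\|\mathcal AE\|^2=E_{11}^2+E_{11}E_{22}+E_{22}^2+2(1+\delta)E_{12}^2 .$$
Without noise,
$$f(x)=3+(x_1^2-1)^2+x_2^2\big((3+2\delta)x_1^2-4\big)+x_2^4 .$$
For $\delta>1/2$, the points $\pm e_1$ are strict local minima that are not global. Let $g$ be a smooth even cutoff, equal to one near $\pm e_1$ and supported in small neighborhoods of these points. The noise tends to zero in probability, so Laplace's method gives $\operatorname{Var}_p(g)/\mathcal E(g)\ge e^{\Omega(\beta)}$. This proves part 2.

### 8.3 Matrix completion

Suppose entry $(i,i)$ is unobserved. For $t\ge1$, consider the matrices whose $i$-th row has norm in $[t,2t]$ and whose other rows have norm at most $1/t$. On this set, $f$ is bounded independently of $t$. Its volume is at least a constant times $t^{-dk}$.

So if $p$ can be normalized, the invariant Lipschitz function $\|X\|$ has a tail that decays at most polynomially. A finite $C_{\rm inv}$ would force an exponential tail [2, Section 4.4], since the usual proof tests only functions of $\|X\|$. This proves part 3. ∎

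## 9 Conclusion

For $\delta<1/2$ and $\beta\sigma_{\min}^4\gtrsim d(1+\delta\sqrt k)$, reflection symmetry is the only bottleneck for Langevin diffusion on matrix sensing posteriors. For fixed $\delta>0$ and large rank, the worst-case threshold has order $d\sqrt k$. It lies strictly between the detection scale $d$ and the number of parameters $dk$. We have not optimized the numerical constants or the number of discrete steps.

## Appendix A. Helper lemma about low-rank matrices

Inequalities of the following kind underlie the landscape analysis in [19].

**Lemma 7.** *Let $M,M'\succeq0$, with $\operatorname{rank}M=k$ and $\operatorname{rank}M'\le k$. Let $N$ be the compression of $M'$ to $\ker M$. Then*
$$\lambda_k(M)\operatorname{tr}N\le\|M-M'\|^2-\tfrac34\|N\|^2 .$$

*Proof.* Choose coordinates with $M=H\oplus0$, and write $M'=\binom AV\binom AV^T$ with $A$ of size $k\times k$. By the polar decomposition, we may take $A$ symmetric. Put $N_0=V^TV$, which has the same nonzero eigenvalues as $N=VV^T$. Then
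$$\|M-M'\|^2=\|H-A^2\|^2+2\langle A^2,N_0\rangle+\|N\|^2 .$$
On the other hand,
$$\lambda_k(M)\operatorname{tr}N\le\langle H,N_0\rangle\le\|H-A^2\|^2+\tfrac14\|N\|^2+\langle A^2,N_0\rangle .$$
Since $\langle A^2,N_0\rangle\ge0$, the claim follows. ∎
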